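\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\M}{{\cal M}}
\newcommand{\pd}{\partial}
\newcommand{\tN}{{\widetilde N}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\Large{\bf Causal Continuity and the Fundamental Group}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The proposal that only causally continuous histories contribute to topology
change has so far been studied for metrics built from Morse functions. In
that setting it excludes the ``U-tube'' cobordism for the pair production of
topological geons. We drop the Morse form and determine which cobordisms
survive. In dimension $n\ge4$, let $\Sigma$ be any non-empty closed
submanifold of codimension at least two in the interior of a compact connected
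cobordism. We show that there is a causally continuous metric, degenerate
exactly on $\Sigma$, if and only if the initial and final spaces are connected
and the fundamental group of each maps onto that of the cobordism modulo the
loops in $\Sigma$. It follows that no isolated degeneracies, of any kind, make
the U-tube causally continuous, but that degeneracies on circles do. For lens
space geons one circle is enough. We also find $3+1$ cobordisms which are
causally continuous with a single degenerate point although all their Morse
metrics are causally discontinuous.
\end{abstract}

\section{Introduction}

A sum over histories (SOH) in which the topology of space can change must say
which histories it contains. By Geroch's theorem \cite{geroch}, a compact
time-oriented spacetime with spacelike initial and final boundaries and no
closed timelike curves is a product. A causally ordered topology change
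therefore needs a metric that degenerates somewhere. Degeneracies can do
harm: on the $1+1$ trousers a quantum field acquires an infinite energy along
the light cone of the crotch \cite{dewitt}. Sorkin has attributed this to the
causal discontinuity of the trousers, and has suggested that only causally
continuous histories contribute to the SOH (see \cite{ds,dowker}). Whatever
its dynamical status, the suggestion poses a definite kinematical question.
Which cobordisms support a causally continuous metric?

This question has been studied for the {\it Morse metrics}
\begin{equation}
\label{eqn:morse}
 g=|df|_h^2\,h-\zeta\,df\otimes df ,
\end{equation}
where $f$ is a Morse function, $h$ is Riemannian and $\zeta>1$ \cite{louko}.
Borde and Sorkin conjectured that (\ref{eqn:morse}) is causally continuous
exactly when $f$ has no critical point of index $1$ or $n-1$. Assuming this,
Dowker and Surya \cite{ds} found that the cobordism for black hole pair
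production is allowed and that the U-tube for geon pair production is not.
Their conclusions were made unconditional by Dowker, Garcia and Surya
\cite{dgs}, building on \cite{bdgss}: every Morse metric with an index $1$ or
$n-1$ point is causally discontinuous, and every Morse function without such
points gives some causally continuous Morse metric. Further cobordisms were
examined in \cite{dg}. Hartnoll \cite{hartnoll} brought in the handle trading
theorem, which for $n\ge5$ removes the unwanted critical points when both
boundaries are connected and their fundamental groups map onto that of the
cobordism. The conjecture itself has since been confirmed for mildly
anisotropic critical points \cite{gh} and disproved for a strongly anisotropic
one \cite{dj}.

All of this work concerns the single ansatz (\ref{eqn:morse}). It leaves open
whether an obstruction belongs to the cobordism or only to the ansatz. The
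distinction matters for the U-tube, on which the spin-statistics theorem of
\cite{dsor} is proved. More general degenerate metrics have been considered,
notably by Horowitz \cite{horowitz}, but we know of no criterion for their
causal continuity. Here we obtain one which is necessary and sufficient in
every dimension $n\ge4$. The set $\Sigma$ on which the metric degenerates may
be any non-empty closed submanifold of codimension at least two, and nothing
is assumed about the form of the metric near it. The criterion is that each
of the two boundaries be connected and that its loops, together with those
that can be deformed into $\Sigma$, generate the fundamental group of the
cobordism.

We proceed as follows. Section \ref{sec:prelim} collects the causal and
topological tools we need and states the criterion precisely. In section
\ref{sec:nec} we prove that it is necessary, by a covering space argument which
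makes no use of Morse theory. In section \ref{sec:surgery} we construct a
causally continuous metric for a surgery of any type between connected spaces,
the price of an index $1$ or $n-1$ point being a degenerate circle. Section
\ref{sec:general} shows how to exchange these circles for the prescribed set
$\Sigma$, which proves sufficiency, and draws the consequences for isolated
degeneracies. In section \ref{sec:geon} we apply the result to the U-tube and
find the exact number of circles it requires. We end with a discussion of what
the result does and does not say about the SOH.

\section{Degenerate histories}
\label{sec:prelim}

Throughout, $\M$ is a smooth, compact, connected $n$-manifold with
$\pd\M=V_0\amalg V_1$, where $V_0$ and $V_1$ are non-empty and closed. Let
$\Sigma$ be a compact subset of the interior of $\M$ with connected complement.
A {\it history with degeneracy set $\Sigma$} is a smooth time-oriented
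Lorentzian metric $g$ on $\M-\Sigma$ for which $V_0$ is a past and $V_1$ a
future spacelike boundary. Causal properties of the history refer to the
spacetime
\[
 N=\M-(\Sigma\cup\pd\M).
\]
For Morse metrics this is the usual convention \cite{ds,dgs}.

We ask nothing of $g$ at $\Sigma$, but it would make no difference to demand
that $g$ be a smooth tensor on $\M$ which vanishes exactly there. Indeed, take
a locally finite partition of unity $\{\theta_j\}$ on $\M-\Sigma$ with compact
supports. If the constants $\epsilon_j>0$ decrease quickly enough then
$\sum_j\epsilon_j\theta_j\,g$ extends smoothly by zero, and it has the same
causal structure as $g$.

We write $s\ll q$ for $q\in I^+(s)$. A spacetime is {\it past reflecting} if
\begin{equation}
\label{eqn:refl}
 q\in\overline{I^+(s)}\quad\Longrightarrow\quad s\in\overline{I^-(q)},
\end{equation}
and {\it future reflecting} if the converse holds. It is {\it causally
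continuous} if it is distinguishing and both past and future reflecting
\cite{hs}. A causally continuous spacetime is stably causal \cite{hs}, and a
stably causal spacetime has a {\it temporal function}, {\it i.e.}, a smooth
function with timelike gradient which increases to the future \cite{bs}.
Conversely, a spacetime with a temporal function is distinguishing. We also use
the following fact (Theorem 8.1.3 of \cite{wald}). If $C$ is closed, each point
of $\pd I^+(C)-C$ lies on a null geodesic in $\pd I^+(C)$ which either is past
inextendible or has a past endpoint on $C$.

\begin{lemma}
\label{lemma:limit}
In a past reflecting spacetime, suppose $z_k\ll q_k$, $z_k\to z$ and
$q_k\to q$. Then $I^-(z)\subset I^-(q)$.
\end{lemma}

\noindent{\bf Proof.} Given $z'\ll z$, choose $z''$ with $z'\ll z''\ll z$. Then
$z''\ll q_k$ for large $k$, so $z''\in\overline{I^-(q)}$ by (\ref{eqn:refl}).
Hence $z'\ll q$. \eop

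\begin{lemma}
\label{lemma:remove}
Let $X$ be a closed subset of a causally continuous spacetime, contained in
finitely many submanifolds of codimension at least two. Then the complement of
$X$ is causally continuous.
\end{lemma}

\noindent{\bf Proof.} By transversality, a timelike curve whose ends are not in
$X$ can be moved off $X$ by a $C^1$-small perturbation with fixed ends, and it
remains timelike. So the relation $\ll$ of the complement is the restriction of
the original one. Since $X$ is nowhere dense, (\ref{eqn:refl}) and its converse
are inherited. So is the temporal function. \eop

We will twice need to replace a degeneracy set by a smaller one. The tool is
the standard shrinking argument of geometric topology (compare \cite{brown}),
which we give in the smooth form that we use.

\begin{lemma}
\label{lemma:shrink}
Let $K'\subset K$ be non-empty compact sets in the interior of $\M$, and let
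$\rho:K\to[0,\infty)$ be continuous with zero set $K'$. Suppose there is a
smooth vector field $Y$, defined near $K-K'$, whose integral curve from each
$y\in K-K'$ stays in $K$ for all times less than $\rho(y)$, with $\rho$
decreasing at unit rate. Then there is a diffeomorphism $\M-K\to\M-K'$ which is
the identity outside any given neighbourhood of $K$.
\end{lemma}

\noindent{\bf Proof.} Let $U\supset K$ and $W\supset K'$ be open, and choose
$\epsilon>0$ with $\{\rho\le\epsilon\}\subset W$. Multiply $Y$ by a
non-negative cut-off which is compactly supported in $U-K'$ and equals $1$ on
$\{\rho\ge\epsilon\}$. Its flow, for a long enough time, is a diffeomorphism of
$\M$ which is supported in $U-K'$ and carries $K$ into $W$.

Now let $U_1$ be the given neighbourhood, $W_k$ the $1/k$-neighbourhood of
$K'$, and $\Phi_0$ the identity. Inductively, choose $\phi_k$ supported in
$U_k-K'$ with $\phi_k(K)\subset\Phi_{k-1}^{-1}(W_k)$, and put
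$\Phi_k=\Phi_{k-1}\circ\phi_k$. Then choose a neighbourhood $U_{k+1}\subset U_k$
of $K$, within distance $1/k$ of $K$, such that $\Phi_k(U_{k+1})\subset W_k$.
For $j>k$ we have $\Phi_j=\Phi_k$ outside $U_{k+1}$. The $\Phi_k$ therefore
converge on $\M-K$ to an injective local diffeomorphism. Its image misses $K'$,
which every $\Phi_k$ fixes pointwise, and contains
$\Phi_k(\M-U_{k+1})\supset\M-W_k$ for every $k$. \eop

Let $R(\Sigma)$ be the subgroup of $\pi_1(\M)$ generated by the loops which are
freely homotopic to loops in $\Sigma$. It is a normal subgroup, and it is
trivial when $\Sigma$ is finite. We can now state our main result.

\begin{thm}
\label{thm:main}
Let $n\ge4$ and let $\Sigma$ be a non-empty compact submanifold without
boundary in the interior of $\M$, each component of which has codimension at
least two. Then $\M$ supports a causally continuous history with degeneracy set
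$\Sigma$ if and only if $V_0$ and $V_1$ are connected and both of the maps
\begin{equation}
\label{eqn:crit}
 \pi_1(V_i)\longrightarrow\pi_1(\M)/R(\Sigma),\qquad i=0,1,
\end{equation}
are onto.
\end{thm}

The components of $\Sigma$ may have different dimensions. In $3+1$ dimensions
they may be any mixture of points, circles and closed surfaces.

\section{Causal discontinuity and the fundamental group}
\label{sec:nec}

If (\ref{eqn:crit}) fails for $V_0$, there is a covering space in which the
initial boundary has several components, as it has for the trousers. It is
natural to look for the causal discontinuity there, much as one does in proofs
of topological censorship \cite{fsw}. The difficulty is that causal continuity
need not pass to a covering space, as Minguzzi and Costa e Silva have shown
\cite{mcs}. A discontinuity upstairs may be hidden downstairs by a timelike
curve in another homotopy class. We will see that not all the discontinuities
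can be hidden in this way if the covering is trivial near $\Sigma$.

\begin{thm}
\label{thm:cover}
Let $n\ge2$, let $\Sigma$ be any compact subset of the interior of $\M$ with
connected complement, and let $g$ be a stably causal, past reflecting history
with degeneracy set $\Sigma$. Let $\pi:\tN\to N$ be a connected covering which
is trivial over $U-\Sigma$ for some open neighbourhood $U$ of $\Sigma$. Then
the preimage of a collar of $V_0$ is connected.
\end{thm}

\noindent{\bf Proof.} The flow of a timelike vector field gives collars of $V_0$
and $V_1$ in which the flow parameter is a temporal function. Let $B\subset N$
be such an open collar of $V_0$, and let $W_0\subset B$ be one of its level
surfaces. Note that $I^-(B)\subset B\subset I^+(B)$. Choose a level surface
$W_1$ in the collar of $V_1$. Let $N'$ be the open part of $N$ on the past side
of $W_1$, and let $Q$ be the compact part of $\M$ between $W_0$ and $W_1$.
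Shrinking $U$ and the collars, we may assume that $\overline U$ is disjoint from
the closures of both collars.

\vskip 3mm
\noindent{\bf The future of $B$.} We first show that
\begin{equation}
\label{eqn:all}
 I^+(B)=N .
\end{equation}
Let $q\notin B$ be a limit of points $q_k\in I^+(B)$. For large $k$ there are
$z_k\in W_0$ with $z_k\ll q_k$, and a subsequence converges to some $z\in W_0$.
By Lemma \ref{lemma:limit}, $I^-(q)$ contains $I^-(z)$, which is a non-empty
subset of $B$. Thus $I^+(B)$ is closed as well as open, and $N$ is connected.

\vskip 3mm
\noindent{\bf A weighted time.} Let $t:N\to(0,1)$ be a temporal function. Choose
open sets with $\Sigma\subset U_1$, $\overline{U_1}\subset U_2$ and
$\overline{U_2}\subset U$, and a continuous function $\psi\ge0$ on $N$ which
vanishes outside $U_1$ and tends to infinity at $\Sigma$. Define
\begin{equation}
\label{eqn:tau}
 w=t-\psi,\qquad \tau(q)=\sup\{w(z):z\ll q\}.
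\end{equation}
Roughly, $\tau(q)$ is the latest time at which a signal to $q$ can be sent from
the region away from $\Sigma$. It does not decrease along future directed causal
curves, and $0<\tau\le1$ by (\ref{eqn:all}).

The set $\Lambda=\{z\in Q-\Sigma:\psi(z)\le2\}$ is compact. If $q\in N'$ lies to
the future of $W_0$, the supremum in (\ref{eqn:tau}) may be taken over
$z\in\Lambda$. For points with $\psi>2$ have $w<0$, and a point to the past of
$W_0$ can be replaced by the later point at which its curve to $q$ crosses
$W_0$. We claim that
\begin{equation}
\label{eqn:usc}
 \limsup_{k}\tau(q_k)\le\tau(q)\qquad\hbox{whenever } q_k\to q\in N'-B .
\end{equation}
To see this, choose $z_k\in\Lambda$ with $z_k\ll q_k$ and
$w(z_k)>\tau(q_k)-1/k$. If $z$ is any limit point of the $z_k$ then
$I^-(z)\subset I^-(q)$ by Lemma \ref{lemma:limit}, and so $w(z)\le\tau(q)$ by
the continuity of $w$.

\vskip 3mm
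\noindent{\bf Curves that gain little weight.} Put $E_0'=U_2-\Sigma$ and
$E_0=U-\Sigma$. Cover $Q-U_2$ by finitely many open balls $E'_\alpha$,
$\alpha\ge1$, each with closure inside an open ball $E_\alpha$ whose closure is
compact in $N$ and disjoint from $U_1$. The $E'_\alpha$, $\alpha\ge0$, cover
$\Lambda$, and $\pi$ is trivial over every $E_\alpha$. There is a $\delta>0$
with the following two properties.
\begin{itemize}
\item[(a)] A future directed causal curve which starts at $z\in E'_\alpha$ and
leaves $E_\alpha$ contains a point at which $w\ge w(z)+\delta$.
\item[(b)] A past inextendible causal curve from $z\in\Lambda$ contains a point
at which $t\le t(z)-\delta$.
\end{itemize}
Both come from the fact that, on a compact subset of $N$, the change in $t$
along a causal curve is at least a fixed multiple of its length in a fixed
Riemannian metric. In (a) the curve crosses the compact shell
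$\overline{E_\alpha}-E'_\alpha$, so $t$ has increased by a definite amount when
it first reaches $\pd E_\alpha$. There $w=t$, while $w\le t$ at $z$. In (b) the
curve must leave a fixed compact neighbourhood of $\Lambda$, since otherwise it
would have finite length and hence an endpoint.

\vskip 3mm
\noindent{\bf The descent.} We use the same symbols for $t$, $w$, $\tau$ and
their pull-backs to $\tN$. Suppose that $\pi^{-1}(B)$ is the union of two
disjoint non-empty open sets $B_1$ and $B_2$, and put $F_i=I^+(B_i)$ in $\tN$.
Timelike curves lift, so (\ref{eqn:all}) gives
\begin{equation}
\label{eqn:union}
 F_1\cup F_2=\tN .
\end{equation}
Each $B_i$ contains its own past. Hence $F_1$ contains $B_1$ and misses $B_2$,
and vice versa, and neither $\pd F_1$ nor $\pd F_2$ meets $\pi^{-1}(B)$. The set
$\pi^{-1}(N')$ is connected because the inclusion of $N'$ in $N$ is a homotopy
equivalence. Therefore
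\[
 D=(\pd F_1\cup\pd F_2)\cap\pi^{-1}(N')
\]
is not empty. Let $m$ be the infimum of $t+\tau$ on $D$. We will find a point of
$D$ at which $t+\tau<m$.

Put $\epsilon=\delta/4$ and choose $q\in D$ with $t(q)+\tau(q)<m+\epsilon$. By
symmetry we may suppose that $q\in\pd F_1$, so that $q\in F_2$ by
(\ref{eqn:union}). Take $q_k\to q$ with $q_k\in F_1\cap F_2\cap\pi^{-1}(N')$. A
timelike curve from $B_1$ to $q_k$ begins outside $\overline{F_2}$ and ends in
$F_2$, so it contains a point $y_k\in\pd F_2$ with $y_k\ll q_k$. Since
$y_k\in D$, for large $k$ we have
\[
 \tau(y_k)\ \ge\ m-t(y_k)\ \ge\ m-t(q_k)\ >\ \tau(q)-\epsilon .
\]
Lifting a suitable curve so that it ends at $y_k$, we obtain $z_k\in\tN$ with
\begin{equation}
\label{eqn:zk}
 z_k\ll y_k\ll q_k,\qquad \pi(z_k)\in\Lambda,\qquad w(z_k)>\tau(q)-\epsilon .
\end{equation}
As $y_k\notin F_2$ we have $z_k\notin F_2$, and so $z_k\in F_1$. After passing to
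a subsequence, $\pi(z_k)$ converges to a point $\bar z\in\Lambda$, which lies in
some $E'_\alpha$.

We now show that all the relevant curves lie in one sheet over $E_\alpha$. On
the curve from $z_k$ to $q_k$ we have $w\le\tau(q_k)$. For large $k$,
(\ref{eqn:usc}) and (\ref{eqn:zk}) give $\tau(q_k)<w(z_k)+2\epsilon$, so by (a)
the projection of this curve stays in $E_\alpha$. Next, let $\bar z'\ll\bar z$
be so close to $\bar z$ that $\bar z'\in E'_\alpha$ and
$w(\bar z')>\tau(q)-2\epsilon$. Lemma \ref{lemma:limit}, applied in $N$, gives a
timelike curve from $\bar z'$ to $\pi(q)$. On it $w\le\tau(q)$, so by (a) it too
stays in $E_\alpha$. In particular $\pi(q)\in E_\alpha$.

Consider the sheet over $E_\alpha$ that contains $q$, and let $z$ and $z'$ be
the lifts of $\bar z$ and $\bar z'$ to it. For large $k$ this sheet contains
$q_k$, and hence $z_k$. Thus $z_k\to z$ and $z\in\overline{F_1}$. On the other
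hand $z'\ll q$ and $q\notin F_1$, so $z'\notin F_1$. Since $z'$ may be taken
arbitrarily close to $z$ and $F_1$ is open, $z\notin F_1$. We conclude that
\[
 z\in\pd F_1,\qquad \pi(z)\in\Lambda,\qquad t(z)\le t(q),\qquad
 \tau(z)\le\tau(q),
\]
the last inequality coming from $I^-(\bar z)\subset I^-(\pi(q))$.

Finally, $F_1$ is the future of the closed set consisting of the points of $B_1$
on or below $\pi^{-1}(W_0)$, and this set does not meet $\pd F_1$. So $z$ lies
on a past inextendible null geodesic in $\pd F_1$, whose projection to $N$ is
also past inextendible. By (b) the geodesic contains a point $z^-$, to the past
of $z$, with $t(z^-)\le t(z)-\delta$. Then $z^-\in D$ and
\[
 t(z^-)+\tau(z^-)\ \le\ t(q)+\tau(q)-\delta\ <\ m ,
\]
which is a contradiction. \eop

Taking $\pi$ to be the identity, we see that $V_0$ must be connected. By time
reversal, future reflectivity requires $V_1$ to be connected. Thus no history
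on the trousers, in any dimension, is causally continuous, whatever
non-separating set it degenerates on.

Now let $\Sigma$ be a submanifold of codimension at least two, and let
$H\subset\pi_1(\M)$ be the subgroup generated by $R(\Sigma)$ and the image of
$\pi_1(V_0)$. Consider the covering of $\M$ associated with $H$. Its restriction
to $N$ is connected, because of the codimension of $\Sigma$. It is trivial over a
tubular neighbourhood of $\Sigma$, because $R(\Sigma)$ is normal and contained in
$H$. One component of the preimage of $V_0$ projects bijectively onto $V_0$,
because $H$ contains the image of $\pi_1(V_0)$. By Theorem \ref{thm:cover} there
is no other component. So the covering has one sheet and $H=\pi_1(\M)$. The same
argument applies to $V_1$. This proves the necessity of the conditions in
Theorem \ref{thm:main}, and does so in every dimension $n\ge2$.

\section{Causally continuous surgery}
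\label{sec:surgery}

We turn to the construction of histories. The work of \cite{ds,bdgss} traces the
discontinuity at an index $1$ point to the fact that its past light cone has two
components. We will join the two components by letting the metric degenerate on
a larger set.

Suppose that $n\ge4$ and that $V_0$ and $V_1$ are connected. We say that a Morse
function $f:\M\to[0,1]$, with $f^{-1}(0)=V_0$ and $f^{-1}(1)=V_1$, is {\it
ordered} if it has no points of index $0$ or $n$, its critical values are
distinct, and the index does not decrease with the critical value. Ordered Morse
functions exist (Theorems 4.8 and 8.1 of \cite{milnor}). Their regular levels
are connected, since a surgery of index between $1$ and $n-2$ preserves
connectedness and the points of index $n-1$ can be viewed from $V_1$. Fix such
an $f$ and a gradient-like vector field $\xi$, normalised away from the critical
points by $\xi(f)=1$.

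Let $p$ be a critical point of index $\lambda$ and value $c$. Put $t=f-c$ and
consider a thin slab $|t|\le\eta<1$, with boundaries $V^\pm=\{t=\pm\eta\}$. Let
$S^-\subset V^-$ and $S^+\subset V^+$ be the spheres destroyed and created by
the surgery. The flow of $\xi$ identifies $V^--S^-$ with $V^+-S^+$ and with the
critical level minus $p$. It also gives the two halves $t<0$ and $t>0$ of the
slab the product forms $[-\eta,0)\times V^-$ and $(0,\eta]\times V^+$. We take
$1\le\lambda\le n-2$ in what follows, and treat $\lambda=n-1$ by replacing $f$
with $1-f$.

\vskip 3mm
\noindent{\bf The degeneracy set.} We first choose a compact connected set
$Z\subset V^-$ containing $S^-$. If $\lambda\ge2$ we take $Z=S^-$ and put
$\Delta_p=\{p\}$.

If $\lambda=1$ then $S^-$ is a pair of points. In Morse coordinates $t=-u^2+|y|^2$,
with $u\in{\mathbb R}$ and $y\in{\mathbb R}^{n-1}$, and $\xi$ is proportional to
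$(-u,y)$. For a unit vector $e$, the short segment $\{(s,se)\}$ through $p$ lies
in the critical level. The flow preserves $uy$, so it carries the two halves of
this segment back to two radial arcs in $V^-$, one issuing from each point of
$S^-$. Join their free ends so as to form a smooth embedded arc $Z$. The image
of $Z-S^-$ in the critical level, together with $p$, is then a smooth embedded
circle, which we call $\Delta_p$. The flow also shows that $\Delta_p$ is
homotopic to the loop formed by $Z$ and the arc that descends from $p$ to $S^-$.
Since $\dim V^-\ge3$, we can choose $Z$ in any homotopy class of paths between
its ends.

In either case there is a continuous function $\rho\ge0$ on $V^-$, with zero set
$Z$, which is smooth and without critical points on $\{0<\rho\le5\}$ and for
which $L^-=\{\rho\le3\}$ is connected. For a sphere we use a large multiple of
the distance from it. For an arc we choose coordinates $v$ in which it is the
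segment from $-v_0$ to $v_0$, and near it use a large multiple of
$|v-v_0|+|v+v_0|-2|v_0|$, so that $L^-$ is a solid ellipsoid.

Let $C=V^--L^-$, which we also regard as a subset of $V^+$, and let $L^+=V^+-C$.
The manifold $L^+$ is the result of performing the surgery on $L^-$. It is
connected, because $S^-$ has codimension at least two and $L^+-S^+\cong L^--S^-$.
Define $K_p$ to be the critical level with the image of $C$ removed. The slab
minus $K_p$ is the union of the three open sets
\begin{equation}
\label{eqn:pieces}
 [-\eta,0)\times V^-,\qquad[-\eta,\eta]\times C,\qquad(0,\eta]\times V^+,
\end{equation}
on each of which $\xi=\pd_t$.

The function $\rho$ and the vector field $-\nabla\rho/|\nabla\rho|^2$ can be
transported from $V^-$ by the flow of $\xi$, with $\rho(p)=0$. They then satisfy
the hypotheses of Lemma \ref{lemma:shrink} for $\Delta_p\subset K_p$. Writing $K$
and $\Delta$ for the unions of the $K_p$ and of the $\Delta_p$, we get a
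diffeomorphism
\begin{equation}
\label{eqn:KD}
 \M-K\cong\M-\Delta
\end{equation}
which is the identity near $\pd\M$.

\vskip 3mm
\noindent{\bf The metric.} The region $\{1\le\rho\le5\}$ is common to $V^-$ and
$V^+$. It is a product $S\times[-2,2]$, with $S=\pd L^\pm$ and $x=\rho-3$ as
second coordinate. Choose Riemannian metrics $h^\pm$ on $V^\pm$ which agree on
$C$ and both equal $dx^2+h_S$ on this region. Let $\varphi$ be a smooth function
which is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$ and is strictly between
these values elsewhere. On $S\times[-2,2]$ define
\begin{equation}
\label{eqn:ht}
 h_t=\Big[t^4+(1-t^4)\,\varphi\Big(1+\frac{x}{t^2}\Big)\Big]dx^2
     +\Big[t^4+(1-t^4)\,\varphi(x)\Big]h_S .
\end{equation}
For $x>0$ the first bracket is identically $1$, so $h_t$ is smooth and positive
there even at $t=0$. For $x\ge1$ we have $h_t=h^\pm$, and for $x\le-t^2$ we have
$h_t=t^4h^\pm$, the sign being that of $t$. We extend $h_t$ by $h^\pm$ over the
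rest of $C$ and by $t^4h^\pm$ over the rest of $L^\pm$. Then
\begin{equation}
\label{eqn:g}
 g=-dt^2+h_t
\end{equation}
is a smooth Lorentzian metric on all three sets (\ref{eqn:pieces}). It describes
a universe in which $L^-$ shrinks to a point and $L^+$ grows out of that point.
Between the slabs we extend the metrics on the levels of $f$ by a partition of
unity, keeping $\xi$ as the unit normal. This defines a history on $\M-K$ with
temporal function $f$. The metrics it induces on $V_0$ and $V_1$ can be
prescribed freely.

We need two properties of (\ref{eqn:g}). Let $r$ equal $0$ on $L^\pm$, $x$ on
$S\times[0,2]$, and $2$ elsewhere. This defines a continuous function on the
slab, constant along $\xi$, with $K_p=\{t=r=0\}$. The first property is that
\begin{equation}
\label{eqn:speed}
 |dr/dt|\le1
\end{equation}
along causal curves, while radial motion in $0\le x\le2$ at any smaller speed is
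timelike. The second is that, for all small $\sigma>0$,
\begin{equation}
\label{eqn:cross}
 (-2\sigma,y)\ll(-\sigma,y')\quad\hbox{for }y,y'\in L^-,\qquad
 (\sigma,y)\ll(2\sigma,y')\quad\hbox{for }y,y'\in L^+ .
\end{equation}
To check this, let $\sigma\le|t|\le2\sigma$. In the layer $-4\sigma^2\le x\le0$
the coefficient of $dx^2$ is at most $1$, and on the rest of $L^\pm$ we have
$h_t\le16\sigma^4h^\pm$. Since $L^\pm$ is connected, any two of its points are
joined by a path consisting of at most two radial segments in the layer and a
path outside the layer whose $h^\pm$-length is at most a constant $\ell$,
independent of $\sigma$. This path can be traversed by a timelike curve in any
time exceeding $8\sigma^2+4\ell\sigma^2$, which is less than $\sigma$ when
$\sigma$ is small.

\vskip 3mm
\noindent{\bf Causal continuity.} We follow the strategy which Garc\'{\i}a-Heveling
\cite{gh} used for Morse points. We show that a point whose future reaches the
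degeneracy has a whole neighbourhood of it in its future, and then pass limit
curves through the degeneracy.

\begin{lemma}
\label{lemma:open}
Let $\gamma$ be a causal curve in $I^+(s)$, defined for small negative $t$, along
which $r\to0$ as $t\to0$. Then $I^+(s)$ contains $\{|t|<\sigma,\ r<\sigma\}-K_p$
for some $\sigma>0$.
\end{lemma}

\noindent{\bf Proof.} By (\ref{eqn:speed}), $r\le|t|$ on $\gamma$. Since $I^+(s)$
is open, we can lower the time of a point of $\gamma$ slightly and find a point
of $I^+(s)$ with $-1<t<0$ and $r<|t|$. From there, radial motion at a speed less
than $1$ reaches $L^-$ at a negative time. Following $\xi$ and then using
(\ref{eqn:cross}), we find that $[-\sigma_0,0)\times L^-\subset I^+(s)$ for some
$\sigma_0>0$. Take $\sigma<\sigma_0/2$ small enough for (\ref{eqn:cross}) to hold
for it and all smaller values. Each point with $|t|<\sigma$ and $0<r<\sigma$ is
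reached by radial motion from $\{-\sigma_0\}\times S$. Finally let $0<t<\sigma$.
Radial motion from a point at time $0$ with $r=t/4$ reaches $\{t/2\}\times S$,
and from there (\ref{eqn:cross}) gives all of $\{t\}\times L^+$. \eop

\begin{lemma}
\label{lemma:cc}
The history just constructed on $\M-K$ is causally continuous.
\end{lemma}

\noindent{\bf Proof.} It is distinguishing because $f$ is a temporal function.
The form (\ref{eqn:g}) is symmetric under time reversal with $L^-$ and $L^+$
exchanged, so it is enough to prove (\ref{eqn:refl}). Let $q\in\overline{I^+(s)}$
and $s'\ll s$. We show that $s'\ll q$.

Causal curves parametrised by $f$ have bounded speed, in a fixed Riemannian
metric, on each compact subset of $\M-K$. So either $q=s$, and there is nothing
to prove, or $f(q)>f(s)$. In the second case there are timelike curves $\gamma_k$
from $s$, defined on $[f(s),f(q)]$, whose endpoints tend to $q$; we truncate them
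or prolong them slightly along $\xi$ if necessary. Regular levels are compact, so
a subsequence converges, locally uniformly away from the critical values, to a
causal curve $\gamma$. We may also assume that $\gamma_k(c)$ converges in $\M$
for each critical value $c$ in the interval.

If the limit of $\gamma_k(c)$ is not in $K$, the speed bound holds near $c$ and
$\gamma$ is causal there too. This is the case if $c$ is an end of the interval.
If the limit is in $K_p$, then (\ref{eqn:speed}) gives $r\le|t|$ along $\gamma$ on
both sides of $c$. Thus $\gamma$ is a finite chain of causal curves from $s$ to
$q$, broken only at the $K_p$. The first of these lies in $I^+(s')$. If one of
them lies in $I^+(s')$, then by Lemma \ref{lemma:open} so does the beginning of
the next, and hence the whole of the next. Therefore $s'\ll q$. \eop

Transporting the metric by (\ref{eqn:KD}), we obtain a causally continuous
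history with degeneracy set $\Delta$. This set consists of one circle for each
critical point of index $1$ or $n-1$ and one point for each of the others.

\section{General topology change in $n\ge4$}
\label{sec:general}

Suppose now that $\Sigma$ is as in Theorem \ref{thm:main}, that $V_0$ and $V_1$
are connected, and that the maps (\ref{eqn:crit}) are onto. We begin by
controlling the homotopy classes of the circles.

\begin{lemma}
\label{lemma:choice}
The ordered Morse function $f$ and the arcs $Z$ can be chosen so that every
circle of $\Delta$ is freely homotopic to a loop in $\Sigma$.
\end{lemma}

\noindent{\bf Proof.} The group $\pi_1(\M)$ is finitely generated. By hypothesis
it is therefore generated by the image of $\pi_1(V_0)$ and finitely many loops,
each freely homotopic to a loop in $\Sigma$. Represent these by disjoint embedded
arcs whose ends lie in a small ball in $V_0$. Do the same for $V_1$, keeping all
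the arcs disjoint. Let $\M_i$ be a thin regular neighbourhood of $V_i$ together
with its arcs. It is a collar with $1$-handles attached, and
$\pi_1(\M_i)\to\pi_1(\M)$ is onto. The closure $\M'$ of $\M-(\M_0\cup\M_1)$ is a
connected cobordism between connected manifolds.

Build $f$ from three pieces: a Morse function on $\M_0$ with an index $1$ point
for each handle, an ordered Morse function on $\M'$, and a Morse function on
$\M_1$ with an index $n-1$ point for each handle. The result is ordered. For a
critical point in $\M_0$, take $Z$ to be the image under the flow of an arc in
the small ball which avoids the feet of the other handles. Then $\Delta_p$ is
homotopic to the corresponding generator, as required.

Now let $p$ be an index $1$ point in $\M'$. The part of $\M$ below $V^-$ contains
$\M_0$, so its fundamental group maps onto $\pi_1(\M)$. It has only index $1$
points, so it is obtained from $V^-\times I$ by attaching handles of index
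$n-1\ge3$, and it has the same fundamental group as $V^-$. Hence
$\pi_1(V^-)\to\pi_1(\M)$ is onto. Altering $Z$ by a suitable element of
$\pi_1(V^-)$, we make $\Delta_p$ contractible in $\M$. It is then homotopic to a
constant loop in $\Sigma$, which is not empty. The points of index $n-1$ are
treated in the same way from the side of $V_1$. \eop

Let $T$ be a closed tubular neighbourhood of $\Sigma$. The fibres of the sphere
bundle $\pd T\to\Sigma$ are connected, so every loop in $\Sigma$ is homotopic in
$T$ to a loop in $\pd T$. As $\dim\pd T\ge3$, Lemma \ref{lemma:choice} and
general position show that the inclusion of $\Delta$ in $\M$ is homotopic to an
embedding in $\pd T$. Since $\dim\Delta\le1$ and $n\ge4$, a generic homotopy
between these embeddings is an isotopy, and it extends to an isotopy of $\M$
which is fixed near $\pd\M$ \cite{hirsch}. We may therefore assume that our
causally continuous history has degeneracy set $\Delta\subset\pd T$.

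Let $X$ be the union of $\Sigma$ with the radial segments of $T$ that join the
points of $\Delta$ to $\Sigma$. It is compact, it contains $\Delta$, and it is
made up of $\Sigma$ and finitely many arcs and annuli. All of these have
codimension at least two. By Lemma \ref{lemma:remove} the restriction of the
history to $\M-X$ is causally continuous. Lemma \ref{lemma:shrink}, applied to
$\Sigma\subset X$ with the radial coordinate and the inward radial vector field,
gives a diffeomorphism
\[
 \M-X\cong\M-\Sigma
\]
which is the identity near $\pd\M$. It carries the metric to a causally
continuous history with degeneracy set exactly $\Sigma$. This completes the
proof of Theorem \ref{thm:main}. \eop

The two extreme choices of $\Sigma$ deserve to be recorded. The first is a finite
set, and the second is a set of circles which generate $\pi_1(\M)$.

\begin{cor}
\label{cor:points}
Let $n\ge4$.
\begin{itemize}
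\item[(i)] $\M$ supports a causally continuous history with finitely many
degenerate points if and only if $V_0$ and $V_1$ are connected and both maps
$\pi_1(V_i)\to\pi_1(\M)$ are onto. One point is then enough.
\item[(ii)] $\M$ supports a causally continuous history which degenerates only
on finitely many circles if and only if $V_0$ and $V_1$ are connected.
\end{itemize}
\end{cor}

For $n\ge5$ the condition in (i) is already known to suffice for a causally
continuous Morse metric \cite{dgs,hartnoll}. What is new in those dimensions is
that no other kind of isolated degeneracy admits any further cobordism. In $3+1$
dimensions, as the first example below shows, other kinds do admit more.

\vskip 3mm
\noindent{\bf Examples}

Let $W$ be a compact contractible $4$-manifold whose boundary is not $S^3$, such
as Mazur's \cite{mazur}. Removing an open ball gives a simply connected cobordism
$\M$ from $S^3$ to $\pd W$. By Corollary \ref{cor:points} it is causally
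continuous with a single degenerate point. Suppose that it had a causally
continuous Morse metric. By \cite{dgs} the Morse function would have no points of
index $1$ or $3$, and since $\M$ is connected it would then have none of index
$0$ or $4$. The number of index $2$ points would be $\chi(\M)-\chi(S^3)=0$. So
$\M$ would be a product, which it is not. Every Morse metric on $\M$ is therefore
causally discontinuous.

Similarly, every simply connected $3+1$ cobordism between connected spaces is
causally continuous with one degenerate point. The black hole pair production
cobordism of \cite{ds}, which is $S^2\times B^2$ with an open ball removed, is a
special case. No handle decomposition has to be found in order to decide the
question.

If $\pi_1(V_i)\to\pi_1(\M)$ is onto then $V_i$ is orientable exactly when $\M$ is.
So a causally continuous history with isolated degeneracies never takes an
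orientable space to a non-orientable one. In particular, the statement in
\cite{ds} that every $3+1$ transition is possible needs this qualification
however the isolated degeneracies are chosen.

In $2+1$ dimensions there is no causally continuous change of spatial topology at
all between non-empty spaces if the degeneracies are isolated. By section
\ref{sec:nec}, $H_0(\M,V_i;{\mathbb Z}_2)$ and $H_1(\M,V_i;{\mathbb Z}_2)$ vanish
for $i=0,1$. By duality so do the remaining relative groups, and hence
$\chi(V_0)=\chi(\M)=\chi(V_1)$. The two connected surfaces also have the same
orientability, so they are diffeomorphic.

\section{Pair production of topological geons}
\label{sec:geon}

Let $P\ne S^3$ be a closed prime $3$-manifold and $P^*$ its mirror image. After
space is compactified, the U-tube is a cobordism $\M$ from $V_0=S^3$ to
$V_1=P\#P^*$. As shown in \cite{ds}, capping off $V_0$ with a four-ball gives
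$I\times(P-D^3)$, where $D^3$ is an open ball. Removing the cap does not change
the fundamental group, so
\[
 \pi_1(\M)\cong\pi_1(P),
\]
and this group is non-trivial by the Poincar\'e conjecture \cite{mt}. The final
boundary contains $\{0\}\times(P-D^3)$, so $\pi_1(V_1)\to\pi_1(\M)$ is onto. The
initial boundary is simply connected. The criterion (\ref{eqn:crit}) therefore
reduces to
\[
 R(\Sigma)=\pi_1(P).
\]
Recall that the {\it weight} of a group is the least number of elements whose
conjugates generate it. Any finite set of conjugacy classes in $\pi_1(\M)$ can be
represented by disjoint embedded circles, so Theorem \ref{thm:main} gives the
following.

\begin{cor}
\label{cor:utube}
The U-tube for $P$ supports no causally continuous history with finitely many
degenerate points. It supports one which degenerates on $k$ circles and finitely
many points if and only if $k$ is at least the weight of $\pi_1(P)$, and the
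points can then be dispensed with.
\end{cor}

The first statement contains the result of \cite{ds}, which is the case of Morse
metrics, and shows that it is not an artefact of the form (\ref{eqn:morse}). The
second shows exactly how much must be given up to reverse it. For a lens space
$\pi_1(P)$ is cyclic and one circle is enough. One circle also suffices for the
Poincar\'e sphere, since the only proper normal subgroups of the binary
icosahedral group are the trivial group and the centre. For $T^3$ three circles
are necessary and sufficient.

The spin-statistics argument of \cite{dsor} works by extending a diffeomorphism
of the final space over the U-tube, and so requires a class of histories on that
particular manifold which is invariant under diffeomorphisms. The causally
continuous histories with $k$ degenerate circles form such a class. By Corollary
\ref{cor:utube} it is not empty once $k$ reaches the weight of $\pi_1(P)$. For
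the lens space geons of \cite{dsor}, then, the conflict with causal continuity
that was found in \cite{ds} disappears at the kinematical level if a single
degenerate circle is allowed.

\section{Conclusions}

We have determined, for $n\ge4$, when a cobordism supports a causally continuous
metric with a given non-empty degeneracy submanifold of codimension at least two.
The answer involves only connectedness and the fundamental group. The
prohibition on the splitting and joining of universes holds for every
non-separating degeneracy set. The prohibition on the U-tube holds for all
isolated degeneracies and is lifted by circles. Indeed, once circles are allowed,
causal continuity excludes no cobordism between connected spaces.

These results are kinematical. We have imposed no field equations or energy
conditions, and we have not shown that quantum fields are well behaved on the
histories constructed here. Nor have we evaluated the gravitational action on
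them. Whether they contribute to the SOH is a separate question.

One should also distinguish a point of the manifold from a single event. In
section \ref{sec:surgery} each component of the degeneracy set lies at one time
and, by Lemma \ref{lemma:open}, acts causally as one event, even when it is a
circle. In section \ref{sec:general}, by contrast, a two-dimensional set which is
extended in time is shrunk onto $\Sigma$. The resulting metric can be made smooth
on $\M$, but the time function need not extend continuously to $\Sigma$. The
single degenerate point on the Mazur cobordism may thus be much less like an
event than a Morse point is. We have not determined which $3+1$ cobordisms remain
if each degenerate point is required to behave as one event. The obstruction of
section \ref{sec:nec} makes no such requirement, and holds in either case.

\end{document}
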